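\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The gravitational anomaly at arbitrary coupling]{The gravitational anomaly of interacting fermion fields at arbitrary coupling}
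\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamiltonians for finitely many spin $1/2$ fields in three space dimensions, with a polynomial interaction that has an ultraviolet cut-off but no spatial or infrared cut-off. The interaction is Euclidean invariant and conserves a charge. We suppose that the coefficient of the mixed gravitational anomaly, the sum over all Weyl fields of chirality times charge, does not vanish. Whatever the strength of the interaction, we prove that no ground state has a mass gap, and that the thermal pressure is bounded below by a power of the temperature. Space is flat, Lorentz invariance is not assumed, and the cubic anomaly may be zero. The proof computes in two ways the charge that a gapped vacuum would acquire in a slowly varying helical metric. The results cover the Fermi theory of weak interactions in infinite volume.
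\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper deals with the low-energy spectrum of translation invariant Hamiltonians of the form
\begin{equation}\label{eq:formal}
H=\int_{\R^3}\psi^*(x)\,(h\psi)(x)\,dx+\int_{\R^3}v(x)\,dx .
\end{equation}
Here $\psi$ is a collection of $n$ Weyl fields, $h$ is their free one-particle Hamiltonian, and $v(x)$ is a polynomial in the fields with an ultraviolet cut-off. The standard example is the Fermi theory of weak interactions.

When the second integral carries a spatial cut-off, such models were studied by Alvarez, Faupin and Guillot \cite{AFG}. They proved self-adjointness and, under an infrared condition, the existence of a ground state, for all values of the coupling constant. A spatially cut-off interaction does not change the masses of the particles. Without the spatial cut-off it can, and a basic question at strong coupling is whether fields that are massless in $h$ can all become massive. Conservation of lepton number forbids a mass term for a left-handed neutrino. This does not settle the question, because strong interactions are believed to open a gap in some models whose symmetries forbid every mass term \cite{RT}.

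The expected criterion is due to 't Hooft \cite{tH}. If the Weyl fields have chiralities $\Gamma_a=\pm1$ and conserved charges $q_a$, a gap should require the vanishing of the cubic anomaly $\sum_a\Gamma_aq_a^3$ and of
\begin{equation*}
\kappa=\sum_a\Gamma_aq_a .
\end{equation*}
We are concerned with $\kappa$, the coefficient of the mixed gravitational anomaly \cite{DS,AW}. It measures the violation of charge conservation in a curved space-time, so its relevance to \eqref{eq:formal} is not evident. The arguments for anomaly matching in \cite{FSBY,CG} concern relativistic field theories. The model \eqref{eq:formal} lives in flat space, and its cut-off destroys Lorentz invariance.

Rigorous results on anomalies of interacting fermions in three space dimensions have been obtained at small coupling, for anomalies of currents \cite{GMP,Ma}. At arbitrary coupling there are theorems for internal symmetries of spin chains \cite{KSo2}. Gravitational anomalies of quasi-one-dimensional systems are treated in \cite{KSp}, assuming decay of thermal correlations. In three dimensions, \cite{FX} gives a no-go argument for chiral symmetries on a lattice, based on physical assumptions about chiral edge modes, and \cite{DYY} constrains gapped phases described by topological field theories. We know of no proof that $\kappa\neq0$ excludes a gap for strongly interacting Hamiltonians.

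Our first aim is to give such a proof. Assuming a gap, we follow the vacuum, in the sense of formal power series, into a helical metric of wave number $k$. We then look at the term of order $k^3$ in its charge density. Locality and covariance imply that this term is zero. Charge conservation implies that it is fixed by the free modes above the cut-off, and equals $\kappa/48\pi^2$. The link between vacuum charge, spectral asymmetry and the gravitational Chern--Simons term is classical for free fields \cite{APS,Gi}. The point here is to use it for an unknown interacting vacuum, without assuming that the gap survives in the curved metric.

Our second aim is a quantitative statement that makes no reference to a ground state. The computation above tolerates errors that vanish faster than any power of the energy. Together with an entropy bound, this gives a power law for the pressure at low temperature.

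Section \ref{ss:model} defines the model and Section \ref{ss:results} contains the results. Examples are given in Section \ref{ss:appl}.

\subsection{The model}\label{ss:model}

The one-particle space is $\fh=L^2(\R^3;\C^2\otimes\C^n)$. With $p=-i\nabla$ and the Pauli matrices $\sigma_a$, we set
\begin{equation*}
D=\sigma\cdot p,\qquad h=D\otimes\Gamma+1\otimes M .
\end{equation*}
The chirality $\Gamma$, the mass matrix $M$ and the charge $q$ are hermitian $n\times n$ matrices with
\begin{equation*}
\Gamma^2=1,\qquad \Gamma M=-M\Gamma,\qquad [q,\Gamma]=[q,M]=0 .
\end{equation*}
Thus $h^2=p^2+M^2$, and $\kappa=\tr(\Gamma q)$. An index $\iota$ labels an orthonormal basis of $\C^2\otimes\C^n$ in which $q$ is diagonal, with entries $q_\iota$.

Let $\fA$ be the $C^*$-algebra of the canonical anti-commutation relations over $\fh$. The field $\psi^*(f)$ is linear in $f$, $\{\psi(f),\psi^*(g)\}=\langle f,g\rangle$, and $\psi^\sharp$ means $\psi$ or $\psi^*$. Space translations act on $\fA$ by automorphisms $\alpha_x$. For a symmetric operator $Y$ on the Schwartz space, $\dd(Y)$ is the $*$-derivation given by $\dd(Y)\psi^*(f)=i\psi^*(Yf)$.

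Fix $\Lambda>0$ and a real function $\phi\in C_0^\infty((-\Lambda,\Lambda))$. The cut-off field is $\Psi=\phi(D)\psi$, that is, $\Psi_\iota(y)=\psi(\phi(D)\delta_{y,\iota})$, where $\delta_{y,\iota}$ is the Dirac mass at $y$ times the basis vector $\iota$. The interaction density at the origin is a finite sum
\begin{equation}\label{eq:v}
v=\sum\int G(y_1,\dots,y_r)\,\Psi^\sharp_{\iota_1}(y_1)\cdots\Psi^\sharp_{\iota_r}(y_r)\,dy_1\cdots dy_r ,
\end{equation}
and $v(x)=\alpha_xv$. Each term has its own even degree $r$, its own indices and its own Schwartz kernel $G$. We assume that \eqref{eq:v}, viewed as an expression in non-commuting symbols, is self-adjoint and is unchanged by the substitutions
\begin{equation}\label{eq:sym}
\Psi(y)\mapsto \ee^{itq}\Psi(y)\quad(t\in\R),\qquad\qquad \Psi(y)\mapsto R\,\Psi(R^{-1}y)\quad(R\in SU(2)).
\end{equation}
There is no condition on the size or on the sign of the kernels. Point interactions of cut-off fields and their derivatives are included, by taking $\phi=1$ on the support of their form factors. So are Wick ordering and counterterms of the same type.

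The Heisenberg equation of \eqref{eq:formal} is given by the derivation
\begin{equation}\label{eq:L}
\cL A=\dd(h)A+\int i[v(x),A]\,dx ,
\end{equation}
defined on polynomials in fields smeared with Schwartz functions. We show in Proposition \ref{pr:dyn} that its closure generates a group $\tau_t$ of automorphisms of $\fA$. By the Trotter--Kato theorem, $\tau_t$ is the limit of the spatially cut-off dynamics. A \emph{ground state} is a $\tau$-invariant state $\omega$ whose Hamiltonian $H_\omega$ in the GNS representation is non-negative. Here $H_\omega\Omega=0$, with $\Omega$ the cyclic vector. Ground states exist, see Lemma \ref{lm:trial}.

The same formulas make sense on the torus $(\R/L\mathbb Z)^3$. They define a Hamiltonian $H_L$ on the Fock space of particles and antiparticles. It is the sum of the free energy $\dd\Gamma(|h|)$ and a bounded operator. With $E_L=\inf\sigma(H_L)$, the thermal pressure at temperature $T$ is
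\begin{equation*}
\fp(T)=\liminf_{L\to\infty}\frac{T}{L^3}\log\operatorname{Tr}\ee^{-(H_L-E_L)/T}.
\end{equation*}

\subsection{Results}\label{ss:results}

Both theorems hold for every interaction \eqref{eq:v} with the symmetries \eqref{eq:sym}.

\begin{theorem}[Absence of a mass gap]\label{th:gap}
Suppose that $\kappa\neq0$. Then every ground state $\omega$ satisfies
\begin{equation*}
0\in\sigma_{\mathrm{ess}}(H_\omega).
\end{equation*}
If moreover $\omega$ is translation invariant and $\ker H_\omega=\C\Omega$, then $\sigma(H_\omega)=[0,\infty)$.
\end{theorem}

\begin{theorem}[Power law for the pressure]\label{th:pressure}
Suppose that $\kappa\neq0$. There are $N_0<\infty$ and $T_0>0$ such that
\begin{equation*}
\fp(T)\ge T^{N_0},\qquad 0<T\le T_0 .
\end{equation*}
\end{theorem}

In the first part of Theorem \ref{th:gap}, the ground state need not be unique, and it may break the symmetries of the Hamiltonian. It need not be connected to a free vacuum, so that topologically ordered states are covered. Theorem \ref{th:pressure} excludes the behavior $\fp(T)=O(\ee^{-m/T})$ of a massive theory.

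The theorems do not say whether the gapless excitations are fermions, Goldstone bosons or something else. Our proof also does not give the Stefan--Boltzmann bound $\fp(T)\ge cT^4$, which holds for the free fields and which we expect in general. Rotation invariance of the interaction is used in an essential way, and we do not know whether it can be dropped.

\subsection{Applications to models of the weak interactions}\label{ss:appl}

For the decay of the muon, we take two Weyl fields for each of $e$ and $\mu$, coupled by their masses, and one left-handed field ($\Gamma=-1$) for each neutrino. With $\bar\sigma^\lambda=(1,-\sigma)$, the $V-A$ interaction is
\begin{equation*}
v(x)=g\,\big(\Psi^*_{\nu_\mu}\bar\sigma^\lambda\Psi_{\mu,\mathrm L}\big)(x)\,\big(\Psi^*_{e,\mathrm L}\bar\sigma_\lambda\Psi_{\nu_e}\big)(x)+\mathrm{h.c.}
\end{equation*}
Splitting the fields into creation and annihilation operators gives monomials of the type considered in \cite{AFG}, now with exact conservation of momentum and without infrared regularization. If $q$ is the lepton number, then $\kappa=-2$, and both theorems hold for every $g\in\R$. The $\beta$ decay has $\kappa=-1$. For the $45$ Weyl fields of the Standard Model, with any interaction \eqref{eq:v} that is rotation invariant and conserves $B-L$, one finds $\kappa=3$.

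The cubic anomaly plays no role. For instance, let $n=4$, $\Gamma=1$, $M=0$ and $q=\operatorname{diag}(3,4,5,-6)$. Then $\tr(\Gamma q^3)=0$, so that this symmetry has no anomaly in flat space-time. Since $\kappa=6$, no interaction in our class can open a gap, even one that breaks all the other internal symmetries.

Neither the condition on $\kappa$ nor the conservation of $q$ can be omitted. A massive Dirac field has $\kappa=0$. A single Weyl field acquires a gap from a cut-off Majorana mass term, which does not conserve $q$.

\section{Dynamics without spatial cut-off}

In this section we construct $\tau_t$, together with an algebra of observables on which it grows at most polynomially in $t$. Algebras of this kind are used for lattice systems in \cite{KSo1}. Throughout, $C$ denotes a constant and $m'$ an exponent depending on $m$. Both may change from line to line.

\subsection{Smooth observables}

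We fix an orthonormal basis $(f_j)_{j\ge1}$ of $\fh$ with three properties. The function $f_j$ is smooth and supported in $\{|x|\le Cj\}$. Each Schwartz seminorm of $f_j$ grows at most polynomially in $j$. The map $f\mapsto(\langle f_j,f\rangle)_j$ is continuous from the Schwartz space to rapidly decreasing sequences. Tensor products of the local cosines of \cite{CM}, ordered by the size of their position and frequency, have these properties.

Let $c_{2j-1}=\psi(f_j)+\psi^*(f_j)$ and $c_{2j}=i\psi(f_j)-i\psi^*(f_j)$. These are anti-commuting self-adjoint unitaries. Let $\fA_N$ be the algebra generated by $c_1,\dots,c_N$, and $\fA_{\mathrm{fin}}=\bigcup_N\fA_N$. With $\Theta$ the parity automorphism, we set
\begin{equation*}
\nabla_jA=c_jA-\Theta(A)c_j,\qquad \|A\|_m=\|A\|+\sum_jj^m\|\nabla_jA\| .
\end{equation*}
The elements for which all these norms are finite form a Fr\'echet $*$-algebra $\cS$. The map $f\mapsto\psi^\sharp(f)$ is continuous from the Schwartz space to $\cS$.

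The contraction
\begin{equation}\label{eq:delete}
A\mapsto\tfrac12\big(A+c_j\Theta(A)c_j\big)=A-\tfrac12c_j\nabla_jA
\end{equation}
deletes the monomials containing $c_j$, and commutes with $\nabla_i$ for $i\ne j$. The product of these maps over $j>N$ is a projection $\Pi_N$ onto $\fA_N$. It contracts each $\|\cdot\|_m$, and $\|A-\Pi_NA\|\le\sum_{j>N}\|\nabla_jA\|$. Hence
\begin{equation}\label{eq:trunc}
\|A-\Pi_NA\|_m\le CN^{-l}\|A\|_{m+l+1},\qquad \|\Pi_NA\|_m\le3N^{m+1}\|A\| .
\end{equation}
In particular $\fA_{\mathrm{fin}}$ is dense in $\cS$, and on bounded subsets of $\cS$ convergence in norm implies convergence in $\cS$. All derivations and automorphisms below commute with $\Theta$ and with the adjoint.

\begin{lemma}\label{lm:crit}
Let $X$ be a derivation from $\fA_{\mathrm{fin}}$ to $\cS$, or an automorphism of $\fA$. Suppose that $\|Xc_j\|_m\le C_mj^{m'}$ for all $m$ and $j$. Then $X$ defines a continuous map on $\cS$, and $\|XA\|_m\le C(1+C_m)\|A\|_{m''}$, where $C$ and $m''$ depend only on $m$ and $m'$. If $X$ is a derivation, it coincides on $\fA_N$ with $[B_N,\cdot\,]$, where $B_N$ is even and
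\begin{equation}\label{eq:BN}
\|B_N\|_m\le CN^{m+1}\sum_{j\le N}\|Xc_j\|_m .
\end{equation}
\end{lemma}

\begin{proof}
For a derivation, let $B_N$ be the average of $X(u)u^{-1}$ over the finite group generated by $c_1,\dots,c_N$. Replacing $u$ by $u'u$ gives $B_N=X(u')u'^{-1}+u'B_Nu'^{-1}$, that is, $Xu'=[B_N,u']$. The Leibniz rule gives \eqref{eq:BN}.

For an automorphism, apply the maps \eqref{eq:delete} with $j\le N$ to $X^{-1}c_i$. The result has vanishing graded commutator with $\fA_N$. It differs from $X^{-1}c_i$ by at most $\frac12\sum_{j\le N}\|\{c_j,X^{-1}c_i\}\|$. Therefore $\|\nabla_iXA\|\le\|A\|\sum_{j\le N}\|\nabla_iXc_j\|$ for $A\in\fA_N$.

In both cases $\|XA\|_m\le C(1+C_m)N^{m'}\|A\|$ on $\fA_N$. We apply this to $\Pi_{2N}A-\Pi_NA$, use \eqref{eq:trunc}, and sum over dyadic $N$.
\end{proof}

The lemma shows that $\dd(Y)$ is continuous on $\cS$ if $Y$ is continuous on the Schwartz space. It also shows that rotations act equicontinuously, and that $\|\alpha_xA\|_m\le C\langle x\rangle^{m'}\|A\|_{m'}$. If $b\in\cS$ is even, then $\alpha_x\Pi_Nb$ commutes with $\Pi_NA$ for $|x|\ge CN$. By \eqref{eq:trunc},
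\begin{equation}\label{eq:comm}
\|[\alpha_xb,A]\|_m\le C\langle x\rangle^{-m}\|b\|_{m'}\|A\|_{m'} .
\end{equation}
Hence $\cL$ is continuous on $\cS$. The same holds if the density in \eqref{eq:L} is replaced by $\alpha_xb$ times a polynomial in $x$.

\subsection{Propagation bounds}

The next proof combines a Lieb--Robinson bound for smeared fermions, as in \cite{GNRS}, with the truncation argument of \cite{MKN}.

\begin{proposition}\label{pr:dyn}
The closure of $\cL$ generates a group $\tau_t$ of automorphisms of $\fA$, which commutes with translations and rotations. The algebra $\fA_{\mathrm{fin}}$ is a core. For $A\in\cS$, the map $t\mapsto\tau_tA$ is differentiable in $\cS$, and
\begin{equation}\label{eq:poly}
\|\tau_tA\|_m\le C\langle t\rangle^{m'}\|A\|_{m'} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta\in C_0^\infty(\R)$ be real and equal to $1$ on $[-4\Lambda,4\Lambda]$. Set $h_>=h(1-\zeta(D)^2)$. Then
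\begin{equation}\label{eq:split}
\cL=\dd(h_>)+\int i[\alpha_xb,\cdot\,]\,dx,\qquad b=v+\operatorname{Re}\sum_\iota\psi^*\big(h\zeta(D)\delta_{0,\iota}\big)\,\psi\big(\zeta(D)\delta_{0,\iota}\big).
\end{equation}
The density $b$ is again of the form \eqref{eq:v}, with a wider form factor. We write the corresponding cut-off field as $\psi(u_x)$, where $u_x=u(\cdot-x)$ and $u$ is a Schwartz function. We suppress the indices $\iota$ and $\sharp$, over which a maximum is understood.

For $1\le R\le\infty$, let $b^R$ be obtained by restricting $u$ to $\{|x|\le R\}$ and the kernels to $\{\max_i|y_i|\le R\}$. Then $\|b-b^R\|=O(R^{-\infty})$. Let $\beta^R_t$ be the dynamics generated by the bounded operator $\int_{\mathcal O}\alpha_xb^R\,dx$, with $\mathcal O$ a ball. All estimates will be uniform in $\mathcal O$. It suffices to consider $t\ge0$.

Put $F_R(t,x)=\|\{\psi^\sharp(u^R_x),\beta^R_tc_j\}\|$. Differentiating $\{\beta^R_{-t}\psi^\sharp(f),c_j\}$ and using the Leibniz rule, we obtain
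\begin{equation}\label{eq:LR}
\|\{\psi^\sharp(f),\beta^R_tc_j\}\|\le\|\{\psi^\sharp(f),c_j\}\|+\int_0^t\!\iint|\langle u^R_x,f\rangle|\,g_R(x-x')\,F_R(t',x')\,dx\,dx'\,dt' .
\end{equation}
Here $g_R\ge0$ is a sum of marginals of the absolute values of the kernels. It decreases rapidly, uniformly in $R$, and is supported in $\{|x|\le2R\}$. For $R<\infty$ and $f=u_y^R$, the integral kernel in \eqref{eq:LR} has bounded integral and range $4R$. Iteration gives
\begin{equation*}
F_R(t,y)\le C\exp\big(Ct-(|y|-Cj)/R\big).
\end{equation*}

Let $R\ge t+j$. Inserting the last bound into \eqref{eq:LR}, we find
\begin{equation}\label{eq:far}
F_R(t,x)+\|\{\psi^\sharp(u_x),\beta_t^Rc_j\}\|=O(|x|^{-\infty}),\qquad|x|\ge R^3/2,
\end{equation}
uniformly in $t$, $j$ and $R$. By Duhamel's formula,
\begin{equation*}
\|\beta^\infty_tc_j-\beta_t^Rc_j\|\le\int_0^t\!\int\big\|[\alpha_x(b-b^R),\beta^R_{t'}c_j]\big\|\,dx\,dt'=O(R^{-\infty}).
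\end{equation*}
We used the bound on $\|b-b^R\|$ for $|x|\le R^3$, and \eqref{eq:far} for $|x|>R^3$. The choice $R=|x|^{1/3}$ now shows that
\begin{equation}\label{eq:cone}
F_\infty(t,x)=O(|x|^{-\infty}),\qquad|x|\ge(t+j)^3 .
\end{equation}

By \eqref{eq:cone} and Duhamel's formula, $\beta^\infty_t$ converges strongly as $\mathcal O\uparrow\R^3$, locally uniformly in $t$, to a group $\beta_t$. Since $\sum_ii^m|\langle u_x,f_i\rangle|\le C\langle x\rangle^{m'}$, the bounds \eqref{eq:LR} and \eqref{eq:cone} give $\|\beta_tc_j\|_m\le C(t+j)^{m'}$. By Lemma \ref{lm:crit}, $\beta_t$ satisfies \eqref{eq:poly}. Passing to the limit in the integrated Heisenberg equation, we see that its generator is given on $\cS$ by the integral in \eqref{eq:split}.

The group $\psi^*(f)\mapsto\psi^*(\ee^{ith_>}f)$ satisfies \eqref{eq:poly} as well, again by Lemma \ref{lm:crit}. It fixes each $v(x)$ and commutes with $\dd(h\zeta(D)^2)$. Hence it commutes with $\beta_t$, and we define $\tau_t$ as the product of the two groups. The dense invariant subspace $\cS$ is a core, and so is $\fA_{\mathrm{fin}}$, because $\cL$ is continuous on $\cS$. Euclidean invariance of $\tau_t$ follows from that of $\cL$. Finally $\tau_tA-A=\int_0^t\tau_{t'}\cL A\,dt'$, with an integrand that is continuous in $\cS$.
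\end{proof}

A state is a ground state if and only if
\begin{equation}\label{eq:gs}
-i\,\omega(A^*\cL A)\ge0,\qquad A\in\fA_{\mathrm{fin}},
\end{equation}
and then $\ee^{itH_\omega}$ belongs to the von Neumann algebra generated by $\fA$ \cite[Proposition 5.3.19]{BR}. So the ground states form a convex, weak-$*$ compact, Euclidean invariant set.

Let $\fh_>$ be the space of $f$ with $\hat f\in C_0^\infty(\{|p|>\Lambda\})$, and let $P=\mathbf 1_{(-\infty,0)}(h)$. For $f\in\fh_>$ we have $\tau_t\psi^*(f)=\psi^*(\ee^{ith}f)$. Positivity of the energy then shows that, in any ground state,
\begin{equation}\label{eq:sea}
\psi^*(Pf)\Omega=0,\qquad\psi((1-P)f)\Omega=0,\qquad f\in\fh_> .
\end{equation}

\section{Absence of a mass gap}\label{s:gap}

In this section we prove Theorem \ref{th:gap}. We deduce it from a stronger statement, which will also give Theorem \ref{th:pressure}.

Fix a real even Schwartz function $w$ with $\int w=1$, whose Fourier transform is supported in $[-1,1]$. Let $W$ be the odd function equal to $\int_t^\infty w$ for $t>0$. For $0<\gamma\le1$ and $A\in\cS$, we use the filters of \cite{HW},
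\begin{equation*}
\bar A=\int\gamma w(\gamma t)\,\tau_tA\,dt,\qquad\cI A=\int W(\gamma t)\,\tau_tA\,dt .
\end{equation*}
The observable $\bar A$ changes the energy by at most $\gamma$. For a continuous derivation $X$ of $\cS$, we define $\bar X$ and $\cI X$ in the same way, with $\tau_tX\tau_{-t}$ in place of $\tau_tA$. Integration by parts gives
\begin{equation}\label{eq:homotopy}
\cL\,\cI A=\bar A-A,\qquad[\cL,\cI X]=\bar X-X .
\end{equation}

We let $\gamma$ run through a sequence tending to $0$. States, observables and derivations may depend on $\gamma$. An observable is \emph{moderate} if $\|A\|_m\le C\gamma^{-m'}$ for every $m$. A linear map is \emph{moderate} if $\|XA\|_m\le C\gamma^{-m'}\|A\|_{m'}$ for every $m$. By \eqref{eq:poly}, the filters preserve both properties. A number is \emph{negligible} if it is $O(\gamma^l)$ for every $l$. A linear functional is negligible if its value on each moderate observable is negligible. We write $\approx$ for equality up to a negligible term.

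\begin{proposition}\label{pr:key}
Suppose that, along some sequence $\gamma\to0$, there are translation invariant ground states $\omega=\omega_\gamma$ such that
\begin{equation}\label{eq:G}
\omega([\bar A,B])\approx0\qquad\text{for all moderate even }A\text{ and }B .
\end{equation}
Then $\kappa=0$.
\end{proposition}

The proof occupies Sections \ref{ss:formal}--\ref{ss:second}, where \eqref{eq:G} is assumed. A moderate observable remains moderate after a $\gamma$-dependent rotation. Thus \eqref{eq:G} holds uniformly for the rotated states, and also for their average over $SU(2)$. We may therefore assume that $\omega$ is rotation invariant. In particular it is even.

\subsection{Formal vacua}\label{ss:formal}

\begin{lemma}\label{lm:XA}
If $X$ is a moderate derivation and $A$ is moderate, then $\omega(X\bar A)\approx0$. Moreover, $\omega\circ\bar X\approx0$.
\end{lemma}

\begin{proof}
We may take $A$ even. With $B_N$ as in Lemma \ref{lm:crit},
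\begin{equation*}
X\bar A=[B_N,\bar A]+\big(X-[B_N,\cdot\,]\big)(\bar A-\Pi_N\bar A).
\end{equation*}
By \eqref{eq:trunc} and \eqref{eq:BN}, the last term has norm at most $C\gamma^{-m}N^{-1}$, for some $m$ independent of $N$. Take $N=\lceil\gamma^{-m-l}\rceil$. Then $B_N$ is moderate, and \eqref{eq:G} gives $\omega(X\bar A)=O(\gamma^l)$. The second claim follows because $\omega(\bar XA)=\omega(X\bar A)$.
\end{proof}

Let $\cR=\C1\oplus\fm$ be a finite-dimensional commutative $*$-algebra, where $\fm$ is a nilpotent ideal. We extend scalars to $\cR$ in all our spaces and maps. The notation $O(\fm^j)$ stands for an object with coefficients in $\fm^j$. If $K=O(\fm)$ is a moderate derivation, the series for $\ee^K$ terminates and defines a moderate automorphism. These automorphisms form a group, by the Campbell--Hausdorff formula.

Let $\cL'=\cL+O(\fm)$ be a moderate derivation. A \emph{vacuum} for $\cL'$ is a functional $\omega'=\omega\circ\ee^K$, with $K$ as above, such that $\omega'\circ\cL'\approx0$. The construction in the next lemma is an algebraic version of those in \cite{BDF,Te}.

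\begin{lemma}\label{lm:vac}
A vacuum $\omega'$ for $\cL'$ exists, and is unique up to a negligible functional. If a moderate derivation $X$ with coefficients in $\cR$ commutes with $\cL'$, then $\omega'\circ X\approx0$.
\end{lemma}

\begin{proof}
Suppose that $\ee^K\cL'\ee^{-K}=\cL+Z+X_j$, where $Z=O(\fm)$, $\omega\circ Z\approx0$ and $X_j=O(\fm^j)$. This holds for $j=1$ with $K=Z=0$. We replace $\ee^K$ by $\ee^{-\cI X_j}\ee^K$. By \eqref{eq:homotopy}, the right side becomes $\cL+Z+\bar X_j+O(\fm^{j+1})$, and $\omega\circ\bar X_j\approx0$ by Lemma \ref{lm:XA}. After finitely many steps,
\begin{equation}\label{eq:normalform}
\ee^K\cL'\ee^{-K}=\cL+\sum_j\bar X_j=:\cL'' ,
\end{equation}
and $\omega\circ\cL''\approx0$. This proves existence.

Any other vacuum has the form $\omega\circ\ee^{K'}\ee^K$, with $\omega\circ\ee^{K'}\cL''\approx0$. Suppose that $K'=O(\fm^j)$. Choose a $*$-invariant linear complement of $\fm^{j+1}$ in $\fm^j$, and let $K_j$ be the component of $K'$ in it. The corresponding component of $\omega\circ(\ee^{K'}-1)\cL''\approx0$ reads $\omega\circ K_j\cL\approx0$. By \eqref{eq:homotopy} and Lemma \ref{lm:XA}, for moderate $A$,
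\begin{equation*}
\omega(K_jA)=\omega(K_j\bar A)-\omega(K_j\cL\,\cI A)\approx0 .
\end{equation*}
Hence $\omega\circ\ee^{K'}\approx\omega\circ\ee^{-K_j}\ee^{K'}$, and the last product is the exponential of a derivation which is $O(\fm^{j+1})$. By induction $\omega\circ\ee^{K'}\approx\omega$, which proves uniqueness.

For the last claim, we adjoin to $\cR$ a real element $\varepsilon$ with $\varepsilon^2=0$. Both $\omega'$ and $\omega'\circ\ee^{\varepsilon X}$ are vacua for $\cL'$, so they agree up to a negligible term.
\end{proof}

\subsection{Models in a curved metric}\label{ss:curved}

From now on
\begin{equation*}
\cR=\C[s,\bar s,k]/(s^2,\bar s^2,k^4),\qquad\fm=(s,\bar s,k).
\end{equation*}
The involution exchanges $s$ and $\bar s$ and fixes $k$. Note that $\fm^6=0$. For $z\in\cR$, we write $\cf(z)$ for the coefficient of $s\bar sk^3$.

A \emph{frame} is a real matrix $e=(e_a^j(x))=1+O(\fm)$ whose entries are polynomials in $x$ with coefficients in $\cR$. Let $g$ be the metric for which the vector fields $e_a=e_a^j\partial_j$ are orthonormal. Its volume density is $\mu=(\det e)^{-1}$. Inverses, square roots, geodesics and parallel transport are given by terminating series, and are polynomial in the coordinates. The local identities of Riemannian geometry hold over $\cR$, since they hold at each order of the Taylor expansion of a smooth family of frames.

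The Dirac operator on half-densities, in the spinor basis attached to $e$, is (see \cite{CDV})
\begin{equation}\label{eq:De}
D_e=\frac12\sum_{a,j}\sigma_a\{e_a^j,p_j\}-\frac14\Big(g([e_1,e_2],e_3)+g([e_2,e_3],e_1)+g([e_3,e_1],e_2)\Big).
\end{equation}
Let $\cD$ be the algebra of differential operators \emph{in the variable $p$}, with smooth matrix coefficients over $\cR$ all of whose derivatives are polynomially bounded. These operators act continuously on the Schwartz space and do not enlarge supports in momentum space. Since $x=i\nabla_p$, we have $D_e\in\cD$.

The Dyson series for $\ee^{itD_e}$ terminates. It defines a group in $\cD$, with polynomial bounds in $t$. By Fourier transformation we obtain a $*$-homomorphism $f\mapsto f(D_e)\in\cD$, for $f$ a polynomial plus a function in $C_0^\infty(\R)$. This functional calculus is local: \emph{the coefficients of $f(D_e)$ near $p$ depend only on the values of $f$ near $\pm|p|$.} Indeed, if $f$ vanishes near $\pm|p|$, then $f=f\tilde f^6$ for some $\tilde f\in1+C_0^\infty$ that also vanishes near $\pm|p|$. Near $p$ we have $\tilde f(D_e)=O(\fm)$, and so $\tilde f(D_e)^6=0$ there.

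We now couple the interaction to the metric. Consider the spinor field $\mu^{-1/2}\phi(D_e)\psi$. Evaluate it at the point $\exp_x(\sum_ay^ae_a)$, and transport the result along the geodesic back to $x$. Call the result $\Psi_{e,x}(y)$. It is a finite combination, with coefficients polynomial in $(x,y)$, of fields with momenta in $\{|p|<\Lambda\}$, translated by $x+y$. We define $v_e(x)$ as $\mu(x)$ times the expression \eqref{eq:v} with $\Psi$ replaced by $\Psi_{e,x}$. Then $v_e(x)$ is a finite sum of polynomials in $x$ times translates of even elements of $\cS$. By \eqref{eq:comm},
\begin{equation*}
\cL_e=\dd(h_e)+\int i[v_e(x),\cdot\,]\,dx,\qquad h_e=D_e\otimes\Gamma+1\otimes M,
\end{equation*}
is a continuous derivation, equal to $\cL+O(\fm)$. We denote by $\omega_e=\omega\circ\ee^K$ the vacuum constructed in Lemma \ref{lm:vac}.

Let $\vartheta\in C_0^\infty((-3\Lambda,3\Lambda))$ be real and equal to $1$ on $[-2\Lambda,2\Lambda]$, and set $\vartheta_e=\vartheta(D_e)$. The regularized charge density is
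\begin{equation*}
\rho_e(x)=\sum_\iota q_\iota\,\psi^*(\vartheta_e\delta_{x,\iota})\,\psi(\vartheta_e\delta_{x,\iota}).
\end{equation*}
We have $\int i[\rho_e(x),\cdot\,]\,dx=\dd(q\vartheta_e^2)$. Since $\vartheta^2\phi=\phi$, this derivation acts on $\Psi_{e,x}$ in the same way as $\dd(q)$. By \eqref{eq:sym} it annihilates $v_e(x)$. It also commutes with $\dd(h_e)$, hence with $\cL_e$. Lemma \ref{lm:vac} gives
\begin{equation}\label{eq:conserved}
\int\omega_e\big([\rho_e(x),A]\big)\,dx\approx0\qquad\text{for moderate }A .
\end{equation}

The construction is covariant. Let $\Phi$ be the time-one flow of a real polynomial vector field which is $O(\fm)$ and vanishes at $0$. Let $e'$ be any frame for the metric $\Phi_*g$. It differs from $\Phi_*e$ by a rotation $1+O(\fm)$, which we lift to $SU(2)$ by taking its logarithm. Then $D_{e'}=UD_eU^{-1}$, where $U$ is the transport of half-densities by $\Phi$, followed by this rotation. The operator $U$ is a product of factors $\ee^{iY}$ with symmetric $Y\in\cD$, $Y=O(\fm)$. Let $\Xi$ be the corresponding product of the $\ee^{\dd(Y)}$, and let $J$ be the Jacobian of $\Phi$. The rotation invariance of the kernels gives
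\begin{equation*}
\Xi\, v_e(x)=J(x)\,v_{e'}(\Phi(x)),\qquad\Xi\,\rho_e(x)=J(x)\,\rho_{e'}(\Phi(x)).
\end{equation*}
Changing variables, which amounts to finitely many integrations by parts, we get $\Xi\cL_e\Xi^{-1}=\cL_{e'}$. Thus $\omega_{e'}\circ\Xi$ is a vacuum for $\cL_e$. By uniqueness,
\begin{equation}\label{eq:cov}
\omega_e(\rho_e(0))\approx J(0)\,\omega_{e'}(\rho_{e'}(0)).
\end{equation}

For the rest of the section, $e$ is the helical frame
\begin{equation}\label{eq:helix}
e_a^j(x)=\delta_a^j+\tfrac12\big(s\,\ee^{ikx_3}\xi_a\xi_j+\bar s\,\ee^{-ikx_3}\bar\xi_a\bar\xi_j\big),\qquad\xi=(1,i,0).
\end{equation}
Metrics of this type are used in \cite{DLV} to produce spectral asymmetry on a torus. The part of the scalar term in \eqref{eq:De} that is linear in $e-1$ vanishes, because $e$ is symmetric. The quadratic part contains one derivative, and the phases cancel in it. Hence, for some real number $c$,
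\begin{equation}\label{eq:Dhelix}
D_e=D+s\,\ee^{ikx_3}p_+\sigma_++\bar s\,\ee^{-ikx_3}p_-\sigma_-+c\,s\bar s\,k ,
\end{equation}
where $p_\pm=p_1\pm ip_2$ and $\sigma_\pm=\frac12(\sigma_1\pm i\sigma_2)$. We shall evaluate $\cf\omega_e(\rho_e(0))$ in two ways.

\subsection{Consequence of covariance}

\begin{lemma}\label{lm:zero}
We have $\cf\omega_e(\rho_e(0))\approx0$.
\end{lemma}

\begin{proof}
The metric of \eqref{eq:helix} is a polynomial in $kx$, with coefficients independent of $k$. The linear change of coordinates $x\mapsto g(0)^{1/2}x$ makes $g(0)=1$. Next, as in the construction of normal coordinates, the Christoffel symbols at $0$ define a quadratic vector field whose flow removes the term linear in $x$. This vector field is proportional to $k$, so the metric remains a polynomial in $kx$. The total Jacobian $J(0)$ does not depend on $k$.

For the new metric $g'$ we choose the symmetric frame $e'=g'^{-1/2}$. Then
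\begin{equation*}
e'=1+\epsilon,\qquad\epsilon=k^2\epsilon_2(x)+k^3\epsilon_3(x),
\end{equation*}
where $\epsilon_j$ is a symmetric matrix, homogeneous of degree $j$ in $x$ and independent of $k$. All terms quadratic in $\epsilon$ vanish, since $k^4=0$. Hence $\cL_{e'}=\cL+X(\epsilon)$ and $\rho_{e'}(0)=\rho+r(\epsilon)$, where $\rho$ is the flat density and $X$, $r$ are the linearizations at the flat frame. The construction of Lemma \ref{lm:vac} stops after one step, with $K=-\cI X(\epsilon)$. Therefore
\begin{equation*}
\omega_{e'}(\rho_{e'}(0))=\omega(\rho)+k^2\lambda(\epsilon_2)+k^3\lambda(\epsilon_3),\qquad\lambda(\epsilon)=\omega\big(r(\epsilon)-(\cI X(\epsilon))\rho\big).
\end{equation*}

Here $\lambda$ is a complex linear functional on polynomial matrices, extended to $\cR$. It is invariant under $\epsilon(x)\mapsto R\,\epsilon(R^{-1}x)R^{-1}$ for $R\in SO(3)$, because $\omega$ and $\tau_t$ are rotation invariant. So we may replace $\epsilon_3$ by its average over rotations. At a point $x\ne0$, this average is a symmetric matrix commuting with the rotations around $x$. It is thus a combination of $1$ and $xx^{\mathsf T}$, with coefficients depending on $|x|$, and is even in $x$. Being a homogeneous cubic polynomial, it vanishes. Hence $\lambda(\epsilon_3)=0$, and the lemma follows from \eqref{eq:cov}.
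\end{proof}

\subsection{Consequence of charge conservation}\label{ss:second}

Let $\partial=\frac12(s\partial_s+\bar s\partial_{\bar s})$. This is a derivation of $\cR$, and $\cf(\partial z)=\cf(z)$. Let $\tilde\alpha_x$ be the translation $\alpha_x$, combined with the substitution $s\mapsto\ee^{ikx_3}s$, $\bar s\mapsto\ee^{-ikx_3}\bar s$. This substitution commutes with $\partial$ and preserves $\cf$. The frame \eqref{eq:helix} is invariant under these twisted translations. Hence $v_e(x)=\tilde\alpha_xv_e(0)$ and $\rho_e(x)=\tilde\alpha_x\rho_e(0)$.

We first show that only the explicit dependence of $\rho_e$ on the metric contributes.

\begin{lemma}\label{lm:HF}
We have $\cf\omega_e(\rho_e(0))\approx\cf\omega_e(\partial\rho_e(0))$.
\end{lemma}

\begin{proof}
For even self-adjoint $b\in\cS\otimes\cR$, let $\ad_b=\int i[\tilde\alpha_xb,\cdot\,]\,dx$. Let $\fg$ be the real vector space of derivations $\ad_b+\dd(Y)$ with the following properties. The density $b$ is moderate. The operator $Y\in\cD$ is symmetric, is invariant under twisted translations, vanishes on $\{|p|<4\Lambda\}$, and obeys bounds on the Schwartz space that are polynomial in $1/\gamma$.

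The decomposition \eqref{eq:split}, written with $D$ and with $D_e$, shows that $\cL$ and $\cL_e$ belong to $\fg$. The identities
\begin{equation*}
[\ad_b,\ad_{b'}]=\ad_{\ad_bb'},\qquad[\dd(Y),\ad_b]=\ad_{\dd(Y)b},\qquad[\dd(Y),\dd(Y')]=\dd(i[Y,Y'])
\end{equation*}
show that $\fg$ is a Lie algebra. Moreover,
\begin{equation*}
\tau_t\ad_b\tau_{-t}=\ad_{\tau_tb},\qquad\tau_t\,\dd(Y)\,\tau_{-t}=\dd(\ee^{ith}Y\ee^{-ith}),
\end{equation*}
the latter because $\dd(Y)$ annihilates each $v(x)$. So $\fg$ is stable under the two filters. It is also stable under $\partial$. In Lemma \ref{lm:vac}, $K$ was obtained from $\cL$ and $\cL_e$ by taking sums, commutators and filters. Hence $K\in\fg$, and
\begin{equation*}
\ee^{-K}\partial(\ee^K)=\int_0^1\ee^{-tK}(\partial K)\,\ee^{tK}dt=\ad_b+\dd(Y)\in\fg .
\end{equation*}

The derivation $\dd(Y)$ annihilates $\rho_e(0)$, whose momenta lie in $\{|p|<3\Lambda\}$. Applying $\partial$ to $\omega(\ee^K\rho_e(0))$, we therefore obtain
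\begin{equation*}
\cf\omega_e(\rho_e(0))=\cf\omega_e(\partial\rho_e(0))+\int\cf\omega_e\big(i[\tilde\alpha_xb,\rho_e(0)]\big)\,dx .
\end{equation*}
Since $K$ commutes with $\tilde\alpha_x$ and $\omega$ is translation invariant, the functional $\cf\omega_e$ is invariant under $\tilde\alpha_x$. The last integral thus equals $\int\cf\omega_e(i[b,\rho_e(-x)])\,dx$. It is negligible by \eqref{eq:conserved}.
\end{proof}

By locality of the functional calculus, $\partial\vartheta_e$ is supported in the shell $\{2\Lambda\le|p|\le3\Lambda\}$, where the interaction does not act. This reduces the problem to a one-particle trace. Let $Y\in\cD$ be invariant under twisted translations, with compactly supported coefficients. It has a smooth kernel $Y(x,x')$ in position space, and we set $\cT(Y)=\cf\tr Y(0,0)$. If $Y'$ is also invariant, then
\begin{equation*}
\cT(YY')=\int\cf\tr Y(0,x)Y'(x,0)\,dx=\int\cf\tr Y(-x,0)Y'(0,-x)\,dx=\cT(Y'Y).
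\end{equation*}
Here $Y'$ may first be cut off in momentum space, without changing either side.

\begin{lemma}\label{lm:shell}
For $\gamma<\Lambda$ we have $\cf\omega_e(\partial\rho_e(0))=\cT(F(D_e)\,\partial D_e)$, the trace being taken over $\C^2$ only. Here
\begin{equation*}
F(E)=\vartheta(E)\vartheta'(E)\,(\tr q-\kappa\sgn E).
\end{equation*}
The function $F$ belongs to $C_0^\infty(\R\setminus\{0\})$, and $\int F=\kappa$.
\end{lemma}

\begin{proof}
On the fields $\psi^*(f)$ with $f\in\fh_>$, the maps $\cL_e$ and $\tau_t$ act through $h_e$ and $\ee^{ith}$. By the construction of $K$, we then have $\ee^K\psi^*(f)=\psi^*(Uf)$ for a unitary $U=1+O(\fm)$ in $\cD$. By \eqref{eq:normalform}, $Uh_eU^{-1}$ is equal on $\fh_>$ to $h$ plus a term $\int\gamma w(\gamma t)\,\ee^{ith}Y\ee^{-ith}dt$ with $Y\in\cD$. On $\fh_>$, positive and negative energies differ by more than $2\Lambda$. So this term commutes with $P$, and $U^{-1}PU$ commutes with $h_e$.

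Let $\mathsf P(E)=\mathbf 1_{(-\infty,0)}(E\Gamma+M)$, which is smooth for $E\neq0$. By locality, $P_e=\mathsf P(D_e)$ is well defined on $\fh_>$. On each compact set of momenta it is a smooth function of $h_e$, so it commutes with $U^{-1}PU$. The difference $Z$ of these two commuting projections satisfies $Z^3=Z$ and $Z=O(\fm)$. Hence $P_e=U^{-1}PU$. It now follows from \eqref{eq:sea} and the anti-commutation relations that
\begin{equation*}
\omega_e\big(\psi^*(f)\psi(f')\big)=\langle f',P_ef\rangle
\end{equation*}
for $f\in\fh_>$ and any Schwartz function $f'$. We apply this identity and its conjugate with $f=(\partial\vartheta_e)\delta_{0,\iota}$ and $f'=\vartheta_e\delta_{0,\iota}$. We may cut off $\mathsf P$ smoothly near $0$ and near infinity. Cyclicity of $\cT$, together with Duhamel's formula for $\partial\ee^{itD_e}$, gives
\begin{equation*}
\cf\omega_e(\partial\rho_e(0))=2\,\cT\big(q\,\vartheta_eP_e\,\partial\vartheta_e\big)=2\,\cT\big(q\,(\vartheta\vartheta'\mathsf P)(D_e)\,\partial D_e\big).
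\end{equation*}

It remains to take the trace over $\C^n$. On $\ker M$ we have $2\mathsf P(E)=1-\Gamma\sgn E$. On its orthogonal complement, $\Gamma M$ is invertible, commutes with $q$, and anti-commutes with $\Gamma$ and with $M$. So both $q\sgn(E\Gamma+M)$ and $q\Gamma$ have zero trace there. Thus $2\tr(q\mathsf P(E))=\tr q-\kappa\sgn E$. Finally, $\int\vartheta\vartheta'=0$ and $\int\vartheta\vartheta'\sgn=-1$.
\end{proof}

\begin{lemma}\label{lm:trace}
For $F\in C_0^\infty(\R\setminus\{0\})$,
\begin{equation*}
\cT\big(F(D_e)\,\partial D_e\big)=\frac1{48\pi^2}\int F(E)\,dE .
\end{equation*}
\end{lemma}

\begin{proof}
The last term of \eqref{eq:Dhelix} contributes only to the coefficient of $s\bar sk$. For the other two, we need $F(D_e)$ to first order in $s$ and $\bar s$. We may compute with a small real $k$ and take the Taylor coefficient afterwards. Let $p'=p+(0,0,k)$. The eigenprojections of $\sigma\cdot p$ are $(E+\sigma\cdot p)/2E$, with $E=\pm|p|$. By first order perturbation theory, the required number is the coefficient of $k^3$ in
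\begin{equation*}
I(k)=\int\frac{dp}{(2\pi)^3}\,(p_1^2+p_2^2)\sum_{E=\pm|p|}\ \sum_{E'=\pm|p'|}\frac{F(E)-F(E')}{E-E'}\;\frac{E-p_3}{2E}\;\frac{E'+p_3'}{2E'} .
\end{equation*}
We separate the terms containing $F(E)$ and $F(E')$, taking principal values at $p_3=-k/2$. The reflection $p_3\mapsto-p_3-k$ shows that they are equal. Moreover,
\begin{equation*}
\sum_{E'=\pm|p'|}\frac{E'+p_3'}{2E'(E-E')}=\frac{E+p'_3}{E^2-|p'|^2}=-\frac{E+p_3+k}{k\,(2p_3+k)} .
\end{equation*}
In the variables $E$ and $u=p_3$, this gives
\begin{equation*}
I(k)=-\frac1{4\pi^2k}\int F(E)\,Q(E,k)\,dE,\qquad Q(E,k)=\mathrm{p.v.}\!\int_{-E}^E\frac{(E^2-u^2)(E-u)(E+u+k)}{2u+k}\,du .
\end{equation*}
Put $a=k/2$. Since $(E-u)(E+u+k)=(E+a)^2-(u+a)^2$, we find for $|a|<|E|$ that
\begin{align*}
Q(E,k)&=\frac12(E+a)^2\Big((E^2-a^2)\log\frac{E+a}{E-a}+2aE\Big)-\frac23aE^3\\
&=\frac23E^3k+E^2k^2+\frac16Ek^3-\frac1{12}k^4+O(k^5).
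\end{align*}
The remainder is uniform on the support of $F$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}]
By Lemmas \ref{lm:zero}--\ref{lm:trace},
\begin{equation*}
0\approx\cf\omega_e(\rho_e(0))\approx\frac{\kappa}{48\pi^2}.
\end{equation*}
Since $\kappa$ does not depend on $\gamma$, it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{th:gap}}

Suppose that $0$ is an isolated eigenvalue of $H_\omega$ of finite multiplicity, with eigenprojection $P_0$. The state $\omega'(A)=\operatorname{Tr}(P_0A)/\operatorname{Tr}P_0$ is a ground state. For $\gamma$ smaller than the gap, $\bar AP_0=P_0AP_0=P_0\bar A$. Hence $\omega'([\bar A,B])=0$ for all $A$ and $B$. This identity passes to the translates of $\omega'$, to their averages over balls, and to a weak-$*$ limit point of these averages as the radius tends to infinity. Such a limit is a translation invariant ground state. Proposition \ref{pr:key} gives $\kappa=0$, a contradiction.

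Suppose now that $\omega$ is translation invariant and $\ker H_\omega=\C\Omega$. The projection onto $\Omega$ belongs to the von Neumann algebra generated by $\fA$, so the representation is irreducible. We recall why the spectrum is then additive. Let $E_1,E_2\in\sigma(H_\omega)$ and $\varepsilon>0$. By smearing in time, we find $A_1,A_2\in\fA$ of definite parity such that $A_i\Omega\neq0$ and the energy transfer of $A_i$ is within $\varepsilon$ of $E_i$. The vector $A_1\alpha_x(A_2)\Omega$ has energy within $2\varepsilon$ of $E_1+E_2$. As $|x|\to\infty$, the even operator $\alpha_x(A_2^*A_2)$ commutes asymptotically with $\fA$, so it converges weakly to $\omega(A_2^*A_2)$. It follows that $\|A_1\alpha_x(A_2)\Omega\|\to\|A_1\Omega\|\|A_2\Omega\|\neq0$.

Thus $\sigma(H_\omega)$ is a closed additive subset of $[0,\infty)$. By the first part it contains arbitrarily small positive numbers. It is therefore equal to $[0,\infty)$.\qed

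\section{Lower bound on the pressure}

In this section we prove Theorem \ref{th:pressure}, by showing that a negligible pressure implies \eqref{eq:G}. The idea is to perturb a ground state at many distant places, with independent random signs. If the signs can be detected locally, the resulting mixture has a positive entropy density.

\subsection{Trial states}

For a state $\omega$ and even self-adjoint $A,B\in\cS$, let
\begin{equation*}
\Delta(A,B)=T\,\omega(i[B,A])-T\,\omega(B^2)-\tfrac12\,\omega(i[\cL A,A]).
\end{equation*}

\begin{lemma}\label{lm:trial}
For each $0<T\le1$ there is a translation invariant ground state $\omega$ with the following property. Let $A,B\in\fA_N$ be even and self-adjoint, let $\beta=\|A\|+\|B\|+\|\cL A\|$, and let $\varepsilon>0$ satisfy $\varepsilon\beta\le1$. Then
\begin{equation}\label{eq:trial}
\varepsilon^2\Delta(A,B)\le C\big(N^3\,\fp(T)+N^{-1}+\varepsilon^4\beta^4\big),
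\end{equation}
where $C$ depends only on the model.
\end{lemma}

\begin{proof}
Let $\omega_L$ be the state given by the normalized projection onto the ground space of $H_L$. It is invariant under the translations of the torus. An observable localized in a bounded region can be regarded as an observable on the torus when $L$ is large. We choose a sequence $L\to\infty$ that realizes the lower limit $\fp(T)$, and along which $\omega_L$ converges on such observables. The limit is a translation invariant state $\omega$ of $\fA$.

Let $v^R$ be truncated as in the proof of Proposition \ref{pr:dyn}. It is localized in $\{|x|\le2R\}$. Define $H_L^R$ and $\cL^R$ by replacing $v$ with $v^R$, leaving the free part unchanged. The smearing functions on the torus are the periodizations of those on $\R^3$. Hence, for $L\ge8R$ and for $U\in\fA_{\mathrm{fin}}$ localized in $\{|x|\le R\}$,
\begin{equation}\label{eq:fv}
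\|H_L-H_L^R\|\le CL^3R^{-4},\qquad\|[H_L-H^R_L,U]\|+\|\cL U-\cL^RU\|\le CR^{-1}\|U\| .
\end{equation}
Moreover $i[H_L^R,U]=\cL^RU$, since $h$ is a differential operator. Letting $L$ and then $R$ tend to infinity in $\omega_L(U^*[H_L,U])\ge0$ gives \eqref{eq:gs}. So $\omega$ is a ground state.

Now take $R=CN$, so that $\fA_N$ is localized in $\{|x|\le R\}$. Place $\mathcal N=\lfloor L/8R\rfloor^3$ points $y$ on the torus, at mutual distances at least $8R$. Let $\eta_y=\pm1$ be independent uniform signs, and set $U_\eta=\prod_y\alpha_y(\ee^{i\eta_y\varepsilon A})$. Our trial state $\varrho$ is the average of $\omega_L(U_\eta^*\cdot U_\eta)$ over $\eta$.

\emph{Energy.} No term of the truncated interaction meets two of the balls $\{|x-y|\le R\}$. Thus $U_\eta^*H_L^RU_\eta-H_L^R$ is the sum of the changes produced by the individual factors. We use \eqref{eq:fv} and the identity
\begin{equation*}
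-i\,\ee^{-i\varepsilon A}\cL(\ee^{i\varepsilon A})=\int_0^\varepsilon\ee^{-itA}(\cL A)\,\ee^{itA}\,dt .
\end{equation*}
The odd powers of $\varepsilon$ cancel in the average over the signs. We obtain
\begin{equation}\label{eq:energy}
\limsup_{L\to\infty}\mathcal N^{-1}\varrho(H_L-E_L)\le\tfrac12\varepsilon^2\,\omega(i[\cL A,A])+C\varepsilon^4\beta^4+CR^{-1}.
\end{equation}

\emph{Entropy.} Let $b_y$ be the outcomes of a joint measurement of the commuting observables $\alpha_yB$. By Holevo's bound \cite{Ho}, the von Neumann entropy $S(\varrho)$ is at least the mutual information $\mathrm I(\eta:b)$. Since the $\eta_y$ are independent, $\mathrm I(\eta:b)\ge\sum_y\mathrm I(\eta_y:b_y)$. Given $\eta_y=\pm1$, the law of $b_y$ is that of $B$ in the state $\omega_\pm=\omega_L(\ee^{\mp i\varepsilon A}\cdot\ee^{\pm i\varepsilon A})$. The variational formula for the relative entropy, with the test function $\varepsilon\eta_yb_y$, gives
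\begin{equation*}
\mathrm I(\eta_y:b_y)\ge\frac\varepsilon2\,(\omega_+-\omega_-)(B)-\log\Big(\frac12(\omega_++\omega_-)(\cosh\varepsilon B)\Big).
\end{equation*}
We use $\cosh t\le1+t^2$ for $|t|\le1$ and expand in $\varepsilon$. This yields
\begin{equation}\label{eq:entropy}
\liminf_{L\to\infty}\mathcal N^{-1}S(\varrho)\ge\varepsilon^2\,\omega(i[B,A])-\varepsilon^2\,\omega(B^2)-C\varepsilon^4\beta^4 .
\end{equation}

The Gibbs variational principle states that $T\log\operatorname{Tr}\ee^{-(H_L-E_L)/T}\ge TS(\varrho)-\varrho(H_L-E_L)$. Together with \eqref{eq:energy} and \eqref{eq:entropy}, it gives \eqref{eq:trial}.
\end{proof}

\subsection{Proof of Theorem \ref{th:pressure}}

If the theorem fails, there are $T_j\to0$ with $\fp(T_j)\le T_j^{\,j}$. We take $\gamma=T/2$ along this sequence, so that $\fp(T)$ is negligible. Let $\omega$ be the states of Lemma \ref{lm:trial}.

Let $A$ and $B$ be moderate, even and self-adjoint. We apply \eqref{eq:trial} to $\Pi_NA$ and $\Pi_NB$. The number $\beta$ is then bounded by a power of $1/\gamma$, uniformly in $N$. By \eqref{eq:trunc}, there is an $m$ independent of $N$ and $\varepsilon$ such that, for $\varepsilon\beta\le1$,
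\begin{equation*}
\Delta(A,B)\le C\varepsilon^{-2}\big(N^3\fp(T)+N^{-1}\big)+C\gamma^{-m}\big(\varepsilon^2+N^{-1}\big).
\end{equation*}
Choosing $\varepsilon=\gamma^l$ and $N=\lceil\gamma^{-4l}\rceil$, with $l$ arbitrarily large, shows that the positive part of $\Delta(A,B)$ is negligible. Since $\omega(i[\cL A,A])=2\langle A\Omega,H_\omega A\Omega\rangle$, this means that
\begin{equation}\label{eq:final}
T\,\omega(i[B,A])\le T\,\omega(B^2)+\langle A\Omega,H_\omega A\Omega\rangle+O(\gamma^\infty).
\end{equation}

We use \eqref{eq:final} twice. Let $\mathcal E=\langle\bar A\Omega,H_\omega\bar A\Omega\rangle\ge0$. The vector $\bar A\Omega$ has energy at most $\gamma$, so $\|H_\omega\bar A\Omega\|^2\le\gamma\mathcal E$. For the pair $(\bar A,\,T^{-1}\cL\bar A)$, inequality \eqref{eq:final} therefore gives
\begin{equation*}
2\mathcal E\le\tfrac12\mathcal E+\mathcal E+O(\gamma^\infty).
\end{equation*}
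Hence $\mathcal E$ is negligible. For the pair $(\gamma^{-l}\bar A,\,\pm\gamma^lB)$, it gives
\begin{equation*}
T\,|\omega([\bar A,B])|\le T\gamma^{2l}\|B\|^2+\gamma^{-2l}\mathcal E+O(\gamma^\infty).
\end{equation*}
Since $l$ is arbitrary, $\omega([\bar A,B])$ is negligible. By linearity, \eqref{eq:G} holds for all moderate even $A$ and $B$. Proposition \ref{pr:key} then gives $\kappa=0$, contrary to the hypothesis.\qed

\end{document}
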